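# Bergman completeness of balanced domains from Hörmander's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Jarnicki, Pflug and Zwonek that every bounded pseudoconvex balanced domain is Bergman complete and that its Bergman kernel tends to infinity at the boundary. The Ohsawa–Takegoshi theorem is not used. The only $\bar\partial$-result needed is the classical estimate of Hörmander, applied on Cartesian powers of a ball. The same argument covers Hartogs and Hartogs–Laurent domains.

## 0. Introduction

We consider two properties of a bounded domain $D\subset\mathbb C^n$: Bergman completeness, and the condition
$$
K_D(z)\to\infty\quad\text{as } z\to\partial D. \tag{$*$}
$$
Hyperconvex domains have both (see [Ohs], [Bło-Pfl], [Her]). A bounded pseudoconvex balanced domain is hyperconvex only when its Minkowski functional is continuous, and that case was treated in [Jar-Pfl 1]. The general case is the main result of [Jar-Pfl-Zwo].

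The proof given there rests on the Ohsawa–Takegoshi extension theorem [Ohs-Tak]. That theorem yields $(*)$ along each ray, and a monotonicity argument passes from rays to arbitrary approach. Completeness then follows from the criterion of Kobayashi [Kob]. The later, shorter proofs of the extension theorem still need either a twisted $\bar\partial$-estimate [Chen] or the plurisubharmonic variation of Bergman kernels [Ber-Lem].

Our proof needs none of these tools, nor the reduction to rays. It consists of two observations.

- If $(*)$ fails at a boundary point $a$, then evaluation at $a$ is represented by an $L^2$-function on $D$. By dominated convergence, its norm with respect to the weights $e^{-k(h-h(a))}$ tends to $0$ as $k\to\infty$. Here $h$ is the Minkowski functional.
- These norms are bounded below independently of the weight. The usual cut-off argument gives a lower bound spoiled by the gradient of the cut-off function. On the $N$-th Cartesian power this loss is only polynomial in $N$, so it disappears on taking $N$-th roots.

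The form of Kobayashi's criterion that we need is proved in a few lines. The whole proof is in Section 2. Sections 3 and 4 are by-products: they recover results of [Jar-Pfl-Zwo] on Hartogs and Hartogs–Laurent domains, without the localization theorems used there.

Several ingredients are due to others. The tensor power trick was applied to Bergman kernels by Nazarov [Naz] and Błocki [Bło]; see also [Xu-Zhou]. The closest precedent is [Bło], where it makes optimal a constant obtained from the Donnelly–Fefferman estimate. Here it serves to obtain a uniform constant from the untwisted estimate. The statement of Lemma 2.2 is known, being a one-point case of the Ohsawa–Takegoshi theorem, but we have not found the proof below in the literature. The cut-off with a logarithmic weight is the Hörmander–Bombieri construction. Lemma 2.4 is Kobayashi's argument, and the use of homogeneous expansions is taken from [Jar-Pfl 1] and [Jar-Pfl-Zwo].

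## 1. Definitions and known results

Integrals are taken with respect to Lebesgue measure, and $B(a,r)$ is the open Euclidean ball. For a bounded domain $G\subset\mathbb C^n$, let $L^2_h(G)=\mathcal O(G)\cap L^2(G)$. The *Bergman kernel* is
$$
K_G(z)=\sup\{|f(z)|^2: f\in L^2_h(G),\ \|f\|_{L^2(G)}=1\}=\sum_j|e_j(z)|^2,
$$
where $(e_j)$ is any orthonormal basis of $L^2_h(G)$. The *Bergman metric* is given by $\beta_G(z;X)^2=\partial_X\bar\partial_X\log K_G(z)$, and $b_G$ is the associated distance.

We call $G$ *Bergman complete* if every $b_G$-Cauchy sequence converges in $G$. Since $\beta_G$ is a smooth Hermitian metric, $b_G$ induces the usual topology. Hence a $b_G$-Cauchy sequence converges as soon as it has an accumulation point in $G$.

A domain $D$ is *balanced* if $\lambda D\subset D$ whenever $|\lambda|\le1$. Then $D=\{h<1\}$, where $h(z)=\inf\{t>0: z/t\in D\}$ is the *Minkowski functional*. We use two textbook facts (see e.g. [Jar-Pfl 2]). If $D$ is pseudoconvex, then $h$ is plurisubharmonic on $\mathbb C^n$. Every $f\in\mathcal O(D)$ is the locally uniform sum of its series of homogeneous polynomials.

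Apart from these, the main proof uses only the following result.

**Theorem 1.1** (see [Hör, Theorem 4.4.2]). *Let $U\subset\mathbb C^d$ be a pseudoconvex domain, $\Psi$ a plurisubharmonic function on $U$, and $\alpha$ a $\bar\partial$-closed $(0,1)$-form with $\int_U|\alpha|^2e^{-\Psi}<\infty$. Then there is $s\in L^2_{loc}(U)$ such that $\bar\partial s=\alpha$ and*
$$
\int_U|s|^2e^{-\Psi}(1+\|Z\|^2)^{-2}\le\int_U|\alpha|^2e^{-\Psi}.
$$

Note that the estimate contains no constant depending on $d$.

## 2. Balanced domains

**Theorem 2.1** (see [Jar-Pfl-Zwo, Theorem 2.1]). *Every bounded pseudoconvex balanced domain $D\subset\mathbb C^n$ satisfies $(*)$ and is Bergman complete.*

No regularity of $h$ is assumed. We begin with the uniform lower bound.

**Lemma 2.2.** *Let $\Omega\subset B(a,R)$ be a pseudoconvex domain containing $a$. Let $v$ be plurisubharmonic and bounded below on $\Omega$, with $v(a)=0$. If $A>0$ is such that*
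$$
|f(a)|^2\le A\int_\Omega|f|^2e^{-v}\quad\text{for all } f\in\mathcal O(\Omega), \tag{2.1}
$$
*then $A\ge1/M$, where $M:=2\operatorname{vol}B(0,2R)$.*

*Proof.* We may assume $a=0$. Let $e^{-v}\le L$ on $\Omega$. By upper semicontinuity there is $r\in(0,R)$ such that $v\le 1/L$ on $B(0,2r)\subset\Omega$. On this ball $e^{-v}\le e^{-1/L}+L(1/L-v)\le 2-Lv$. The mean value of $v$ over the ball is at least $v(0)=0$, so
$$
\int_{B(0,2r)}e^{-v}\le 2\operatorname{vol}B(0,2r)=(r/R)^{2n}M. \tag{2.2}
$$

Fix a smooth $\theta:\mathbb C^n\to[0,1]$, supported in $B(0,2r)$ and equal to $1$ on $B(0,r)$. Put $c:=\max|\bar\partial\theta|^2$. For $N\ge1$ and $Z=(z_1,\dots,z_N)\in\Omega^N$ define
$$
\chi(Z):=\prod_j\theta(z_j),\qquad V(Z):=\sum_j v(z_j),\qquad \Psi(Z):=V(Z)+2nN\log\max_j\frac{\|z_j\|}{R}.
$$
The function $\Psi$ is plurisubharmonic, $\Psi\le V$, and $e^{-\Psi}$ is not integrable near $0$.

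We have $|\bar\partial\chi|^2\le cN$. Where $\bar\partial\chi\ne0$, all $z_j$ lie in $B(0,2r)$ and $\max_j\|z_j\|\ge r$, so that $e^{-\Psi}\le(R/r)^{2nN}e^{-V}$. Thus (2.2) gives
$$
\int_{\Omega^N}\chi^2e^{-V}\le M^N,\qquad \int_{\Omega^N}|\bar\partial\chi|^2e^{-\Psi}\le cNM^N.
$$
Since $\|Z\|^2\le NR^2$ on $\Omega^N$, Theorem 1.1 provides $s$ with $\bar\partial s=\bar\partial\chi$ and
$$
\int_{\Omega^N}|s|^2e^{-V}\le\int_{\Omega^N}|s|^2e^{-\Psi}\le cN(1+NR^2)^2M^N.
$$
The function $F:=\chi-s$ is holomorphic. In particular $s$ is continuous, and the non-integrability of $e^{-\Psi}$ forces $s(0)=0$. Hence $F(0)=1$.

Now apply (2.1) to $F$ in each of the variables $z_1,\dots,z_N$ in turn:
$$
1=|F(0)|^2\le A^N\int_{\Omega^N}|F|^2e^{-V}\le 2\bigl(1+cN(1+NR^2)^2\bigr)(AM)^N.
$$
As $c$ does not depend on $N$, taking $N$-th roots and letting $N\to\infty$ gives $AM\ge1$. ∎

**Proposition 2.3.** *Let $\Omega$ be a bounded pseudoconvex domain, $G\subset\Omega$ a domain, and $a\in\Omega\cap\partial G$. Suppose that $u\ge0$ is plurisubharmonic on $\Omega$ and that $u<u(a)$ on $G$. Then $K_G(z)\to\infty$ as $z\to a$.*

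*Proof.* Suppose that $K_G(z_\nu)\le C$ for some sequence $z_\nu\to a$. Let $f\in\mathcal O(\Omega)$ be square integrable on $G$. Then $|f(a)|^2=\lim|f(z_\nu)|^2\le C\int_G|f|^2$. By the Riesz theorem there is $g\in L^2(G)$ such that $f(a)=\int_Gf\bar g$ for all such $f$. Taking $f=1$ shows that $g\neq0$.

Put $v_k:=k(u-u(a))$, which is negative on $G$. If $f\in\mathcal O(\Omega)$ and $\int_\Omega|f|^2e^{-v_k}<\infty$, then $f$ is square integrable on $G$, and the Schwarz inequality gives
$$
|f(a)|^2\le A_k\int_\Omega|f|^2e^{-v_k},\qquad A_k:=\int_G|g|^2e^{v_k}.
$$
By Lemma 2.2, $A_k\ge1/M$ with $M$ independent of $k$. But $A_k\to0$ by dominated convergence, a contradiction. ∎

**Lemma 2.4** (cf. [Kob]). *Let $G$ be a bounded domain and $(z_\nu)$ a $b_G$-Cauchy sequence. Suppose that $L^2_h(G)$ has a dense subspace $\mathcal P$, each member of which is bounded on $(z_\nu)$. Then the sequence $K_G(z_\nu)$ is bounded.*

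*Proof.* Choose $\mu$ such that $b_G(z_\mu,z_\nu)<1/8$ for $\nu\ge\mu$. By density there is $f\in\mathcal P$ of norm $1$ such that $q:=|f|^2/K_G$ satisfies $q(z_\mu)>1/2$.

Complete $e_0:=f$ to an orthonormal basis. The map $e=(e_j):G\to\ell^2$ is holomorphic and $K_G=\|e\|^2$. For $X\in\mathbb C^n$ put $y:=\partial_Xe-\langle\partial_Xe,e\rangle e/K_G$. Differentiation gives
$$
\beta_G(\,\cdot\,;X)^2=\|y\|^2/K_G,\qquad \partial_Xq=\bar e_0y_0/K_G .
$$
Hence $|\partial_Xq|\le\beta_G(\,\cdot\,;X)$. Integrating along curves, we get $|q(z)-q(w)|\le2b_G(z,w)$.

For $\nu\ge\mu$ it follows that $q(z_\nu)>1/4$, that is, $K_G(z_\nu)<4|f(z_\nu)|^2$. ∎

*Proof of Theorem 2.1.* If $a\in\partial D$, then $h<1\le h(a)$ on $D$. Proposition 2.3, with $u=h$ and $\Omega$ a ball containing $\bar D$, gives $(*)$.

Let $f=\sum Q_k$ be the homogeneous expansion of $f\in L^2_h(D)$. Apply Parseval's identity on the circles $t\mapsto e^{it}z$ and integrate over $z\in D$. Since $D$ is invariant under these rotations, we obtain
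$$
\|f\|^2=\sum_k\|Q_k\|^2,\qquad \Bigl\|f-\sum_{k\le N}Q_k\Bigr\|^2=\sum_{k>N}\|Q_k\|^2\to0. \tag{2.3}
$$
So the polynomials are dense in $L^2_h(D)$. By Lemma 2.4, $K_D$ is bounded along every $b_D$-Cauchy sequence. By $(*)$, such a sequence cannot accumulate on $\partial D$. It therefore has an accumulation point in $D$ and converges. ∎

## 3. Hartogs domains

From now on $D\subset\mathbb C^n$ is any bounded pseudoconvex domain. Let $c_D^i$ be its inner Carathéodory distance. We call $D$ *$c^i$-complete* if every $c^i_D$-Cauchy sequence converges in $D$. Holomorphic maps do not increase $c^i$, and $c^i_G\le b_G$ for every bounded domain $G$ (see [Jar-Pfl 2]).

If $G\subset D\times B$, where $B\subset\mathbb C^m$ is a ball, we therefore have
$$
c_D^i(z,z')\le b_G((z,w),(z',w')),\qquad K_G(z,w)\ge K_D(z)/\operatorname{vol}B. \tag{3.1}
$$
The second inequality comes from test functions independent of $w$.

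**Theorem 3.1** (cf. [Jar-Pfl-Zwo, Theorems 3.1 and 3.6]). *Let $\log H$ be plurisubharmonic on $D\times\mathbb C^m$, with $H(z,\lambda w)=|\lambda|H(z,w)$ for $\lambda\in\mathbb C$. Assume that $G:=\{H<1\}$ is bounded. Then:*

(a) *$K_G$ tends to infinity at every point of $\partial G$ lying over $D$;*

(b) *if $D$ satisfies $(*)$, so does $G$;*

(c) *if $D$ is $c^i$-complete, then $G$ is Bergman complete.*

*Proof.* Part (a) is Proposition 2.3 with $u=H$ and $\Omega=D\times B$ for a large ball $B$. Part (b) follows from (a) and (3.1).

For (c), let $(z_\nu,w_\nu)$ be a $b_G$-Cauchy sequence. By (3.1), $z_\nu$ converges in $D$. Hence every function holomorphic on $D\times\mathbb C^m$ is bounded on the sequence. Expanding in homogeneous polynomials in $w$, we see as in (2.3) that $\mathcal O(D\times\mathbb C^m)\cap L^2(G)$ is dense in $L^2_h(G)$. Lemma 2.4 and (a) now exclude accumulation on $\partial G$. ∎

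## 4. Hartogs–Laurent domains

Let $\varphi\not\equiv-\infty$ and $\psi$ be plurisubharmonic on $D$, with $\varphi+\psi<0$ and $\psi$ bounded below. Put
$$
G:=\{(z,w)\in D\times\mathbb C: e^{\varphi(z)}<|w|<e^{-\psi(z)}\}.
$$

**Theorem 4.1** (see [Jar-Pfl-Zwo, Proposition 4.1 and Theorem 4.2]). *If $D$ satisfies $(*)$, so does $G$. If $D$ is $c^i$-complete and $\varphi$ is bounded below, then $G$ is Bergman complete.*

*Proof.* We first show that $K_G\to\infty$ at each $(z^0,w^0)\in\partial G$ with $z^0\in D$. If $w^0\ne0$, apply Proposition 2.3 with $u=\max\{e^{\varphi}/|w|,\,e^{\psi}|w|\}$ and $\Omega=D\times(B\setminus\{0\})$, where $B$ is a large disc.

Let $w^0=0$. The function $\eta:=-\log(-\varphi-\psi)$ is plurisubharmonic, and $e^{-\eta}=-\varphi-\psi$ is locally integrable. Correct a cut-off function at $z^0$ by Theorem 1.1 with the weight $\eta+2n\log\|z-z^0\|$, as in Lemma 2.2 with $N=1$. This gives $f\in\mathcal O(D)$ with $f(z^0)=1$ and
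$$
\int_G|f(z)/w|^2=2\pi\int_D|f|^2e^{-\eta}<\infty .
$$
Thus $f(z)/w$ belongs to $L^2_h(G)$ and tends to infinity at $(z^0,0)$, and hence so does $K_G$. Together with (3.1), this proves the first assertion.

The second is proved like Theorem 3.1(c), using Laurent expansions in $w$ and the space $\mathcal O(D\times(\mathbb C\setminus\{0\}))\cap L^2(G)$. Its members are bounded on each $b_G$-Cauchy sequence $(z_\nu,w_\nu)$, because $z_\nu$ converges in $D$ and $|w_\nu|\ge e^{\inf\varphi}>0$. ∎
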